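\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3.2cm,vmargin=3.5cm]{geometry}
\usepackage{amssymb,mathrsfs,times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Oscr{\mathscr{O}}
\newcommand\Cscr{\mathscr{C}}
\newcommand\Fscr{\mathscr{F}}
\newcommand\Lscr{\mathscr{L}}
\newcommand\pgot{\mathfrak{p}}
\newcommand\Flux{\mathrm{Flux}}

\begin{document}

\begin{center}
{\bf\LARGE A linear construction of embedded\\[1mm] minimal surfaces in $\R^n$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{6mm}

\begin{quote}
{\small
\noindent{\bf Abstract}\hspace*{1mm}
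We give a short proof of the theorems of Alarc\'on, Forstneri\v c and L\'opez on approximation by conformal minimal embeddings in $\R^n$, $n\ge5$, including properness and control of the flux (see Theorems \ref{th:open} and \ref{th:bordered}). In particular, every open Riemann surface is a properly embedded minimal surface in $\R^5$. The main point is that a harmonic map can be made conformal by solving one linear differential equation, whose solutions are given by a formula without integrals. Only classical function theory on Riemann surfaces is used.

\smallskip
\noindent{\bf Keywords}\hspace*{1mm} Riemann surface, minimal surface, proper embedding, Runge approximation.

\smallskip
\noindent{\bf MSC (2020):}\hspace*{1mm} 53A10; 30F15, 32E30, 53C42.}
\end{quote}

\section{Introduction}\label{sec:intro}

A basic problem about a geometric structure is to find the Euclidean spaces in which it can be realized without self-intersections. For an open Riemann surface, the theorem of Narasimhan \cite{Nar} and Bishop \cite{Bis61} gives a proper holomorphic embedding in $\C^3=\R^6$, which is in particular conformal and minimal. Greene and Wu \cite{GW} found proper embeddings in $\R^5$ which are harmonic, but need not be conformal. Alarc\'on, Forstneri\v c and L\'opez \cite{AFL} then showed that conformality can be achieved in $\R^5$ too.

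Our purpose is to give an elementary proof of their two main theorems. We state them grouped according to whether the surface is open or bordered.

\begin{theorem}\label{th:open}
Let $K$ be a compact holomorphically convex set in an open Riemann surface $M$, and let $u$ be a conformal minimal immersion of a neighborhood of $K$ into $\R^n$, $n\ge5$. Then $u$ is a uniform limit on $K$ of proper conformal minimal embeddings $M\hookrightarrow\R^n$. Their flux can be chosen to be any homomorphism $\pgot\colon H_1(M;\Z)\to\R^n$ which agrees with the flux of $u$ on the closed curves in some neighborhood of $K$.
\end{theorem}

\begin{theorem}\label{th:bordered}
Let $K$ be a compact bordered Riemann surface with nonempty boundary, and let $n\ge5$ and $r\ge1$ be integers. Each conformal minimal immersion $K\to\R^n$ of class $\Cscr^r$ is a $\Cscr^r(K)$ limit of conformal minimal embeddings with the same flux.
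\end{theorem}

Theorem \ref{th:open} for maps defined on all of $M$, together with Theorem \ref{th:bordered}, gives \cite[Theorem 1.1]{AFL}. Theorem \ref{th:open} also contains \cite[Theorem 1.2]{AFL}; taking a disc for $K$ yields a proper conformal minimal embedding $M\hookrightarrow\R^5$ with arbitrary flux. We do not reprove the supplementary results of \cite{AFL} that concern all $n\ge3$, such as the Mergelyan theorem on admissible sets and the properness of the projection to a coordinate plane.

Let us recall how these theorems have been proved so far. In \cite{AFL}, which builds on \cite{AL12,AF14}, the derivative of an immersion is viewed as a map into the null quadric. It is extended by the Oka principle, and its periods are restored by a period dominating spray and the implicit function theorem. The topology of $M$ is built up one handle at a time. Double points are removed by composing further sprays, and properness requires a second approximation theorem in which some coordinates are kept fixed. The monograph \cite[Chapter 3]{Book} follows this scheme, and so does recent work on proper minimal surfaces \cite{Vrh,AF26}. The approximation theorems in \cite{AFeL,AL22} use more explicit descriptions of the quadric, but they also solve a nonlinear period problem.

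Here we deform the map rather than its derivative. Write $\R^n=\C^2\times\R^{n-4}$, and add a holomorphic map $X$ to the $\C^2$-component of a harmonic map. The sum is conformal precisely when $X$ satisfies a \emph{linear} equation
\[
	a_1X_1'+a_2X_2'=q .
\]
Its general solution is an explicit expression in one free function $\sigma$ and its derivative. Hence a single correction turns a harmonic approximation on $M$ into a conformal one, whatever the topology of $M$. Double points are removed by a generic element of a vector space of solutions. Properness is obtained by making $\sigma$ large on some curves, and the fifth coordinate large where $\sigma$ is not. The proof uses no Oka theory, no sprays, no nonlinear period problem, and no handle attachment.

Several ingredients are borrowed. Solving an underdetermined linear equation by differentiation is Gromov's method \cite[\S2.3.8]{Gro}, and formulas without integrals for minimal surfaces in $\R^4$ go back at least to Eisenhart \cite{Eis}. Alarc\'on, Forstneri\v c and L\'arusson \cite[Section 3]{AFLa} combined a formula of this kind with jet interpolation to approximate Legendrian curves in $\mathbb{CP}^3$. Our general position argument is a linear version of the one in \cite{AF14,AFL}. The scheme for properness, including the use of high powers, is that of Bishop \cite{Bis61} (see also \cite[\S5.3]{Hor}); Alarc\'on and L\'opez \cite{ALR4} applied it to harmonic embeddings. What appears to be new is the reduction of both theorems to the linear equation above.

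The paper is arranged as follows. Section \ref{sec:prelim} lists the classical results we need and derives the equation. Theorem \ref{th:bordered} is proved in Section \ref{sec:desing}. We solve the equation and deduce a Runge theorem in Section \ref{sec:Runge}, and we prove Theorem \ref{th:open} in Section \ref{sec:proper}.

\section{Notation and preliminaries}\label{sec:prelim}

Throughout, $n\ge5$, Riemann surfaces are connected, $M$ is an open Riemann surface, and $\Oscr(M)$ is its algebra of holomorphic functions. By a \emph{domain} we mean a nonempty, compact, possibly disconnected region $K\subset M$ with smooth boundary $bK$ and interior $\mathring K$. A compact set is \emph{Runge} if it is holomorphically convex or, equivalently, if its complement has no relatively compact component. A nonempty Runge set has a basis of neighborhoods which are Runge domains, and $M$ is exhausted by connected Runge domains. If $K$ is a Runge domain, then $H_1(K;\Z)\to H_1(M;\Z)$ is injective. Every compact bordered Riemann surface is a Runge domain in some open Riemann surface.

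A function produced by a construction is called \emph{small near $K$} if it can be made arbitrarily small, uniformly on a neighborhood of $K$ that does not depend on the required accuracy. \emph{Approximation near $K$} has the corresponding meaning. For holomorphic and harmonic functions, smallness near $K$ passes to the derivatives by the Cauchy estimates.

We use the following classical theorems; see \cite[\S\S25, 26, 28]{For} and \cite{Bis58}.
\begin{itemize}
\item[(A)] (Weierstrass, Mittag-Leffler.) On $M$ there are holomorphic functions with prescribed zeros and multiplicities, and meromorphic functions with prescribed poles and principal parts, on any closed discrete set. There is also a holomorphic $1$-form $\theta$ without zeros, which we fix.
\item[(B)] (Behnke--Stein.) Every homomorphism $H_1(M;\Z)\to\C$ is given by the periods of a holomorphic $1$-form on $M$.
\item[(C)] (Runge--Mergelyan.) A continuous function on a Runge set $K$ which is holomorphic in $\mathring K$ is a uniform limit on $K$ of functions in $\Oscr(M)$.
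\end{itemize}
They imply approximation with interpolation in the following form.
\begin{itemize}
\item[(D)] Let $K$ be Runge, let $0\not\equiv\chi\in\Oscr(M)$, and let $f$ be holomorphic near $K\cup\chi^{-1}(0)$. Then there is $\tilde f\in\Oscr(M)$ such that $\tilde f=f+\chi\phi$ near $K\cup\chi^{-1}(0)$, where $\phi$ is holomorphic there and small near $K$.
\end{itemize}
Indeed, take a meromorphic function $m$ on $M$ with the same poles and principal parts as $f/\chi$, approximate $f/\chi-m$ near $K$ by $g\in\Oscr(M)$, and put $\tilde f=\chi(m+g)$. We also need the usual stability property of immersions.
\begin{itemize}
\item[(E)] If $u$ is a $\Cscr^1$ immersion of a domain $K$, then the diagonal has an open neighborhood $U\subset K\times K$ such that every map $v$ sufficiently $\Cscr^1$-close to $u$ satisfies $v(x)\ne v(y)$ for $(x,y)\in U$, $x\ne y$. In particular, embeddings of $K$ form a $\Cscr^1$-open set.
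\end{itemize}

Write $f'=\partial f/\theta$, so that $f'$ is holomorphic when $f$ is harmonic. Let $\xi\cdot\eta=\sum_j\xi_j\eta_j$ be the complex bilinear product. A map $u$ into $\R^n$ is a conformal minimal immersion if and only if it is harmonic, $u'\cdot u'=0$, and $u'$ has no zeros. The \emph{flux} of a harmonic map is the homomorphism $\Flux_u(C)=\Im\int_C2\partial u$ on homology classes of closed curves. It vanishes for real parts of holomorphic maps.

We split a harmonic map $u$ as $u=(F,h)$, where
\[
	F=(u_1+iu_2,\,u_3+iu_4),\qquad h=(h_1,\dots,h_{n-4})=(u_5,\dots,u_n),
\]
and associate with it the holomorphic data
\[
	a=a_u=(\overline F)'=(u_1'-iu_2',\,u_3'-iu_4'),\qquad W=W_u=a_1a_2'-a_2a_1'.
\]
Then $u'\cdot u'=a\cdot F'+h'\cdot h'$, and $u'\ne0$ wherever $a\ne0$. For a holomorphic map $X$ into $\C^2$ we abbreviate $(F+X,h)$ to $u+X$. Since $\partial\overline X=0$, the map $u+X$ has the same $a$ and $W$ as $u$. It also has the same flux, and
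\begin{equation}\label{eq:linear}
	(u+X)'\cdot(u+X)'=u'\cdot u'+a\cdot X' .
\end{equation}

\begin{definition}
A harmonic map $u$ is \emph{in good position} if neither $W$ nor $h_1'$ vanishes identically on a nonempty open set.
\end{definition}

\begin{lemma}\label{lem:good}
A conformal minimal immersion $u\colon K\to\R^n$ of class $\Cscr^r$ on a domain can be put in good position by an arbitrarily $\Cscr^r$-small perturbation among such immersions, preserving the flux, followed by a rotation of $\R^n$.
\end{lemma}

\begin{proof}
If $u'\wedge u''\equiv0$ on a component of $\mathring K$, then the tangent plane is constant there. In suitable Euclidean coordinates, $u=(\zeta,0,0)\in\C\times\C\times\R^{n-4}$ on this component, with $\zeta$ holomorphic. Replace it by the nonplanar holomorphic curve $(\zeta,\epsilon\zeta^2,0)$; both maps have zero flux. We may thus assume that each component of $\mathring K$ contains a point $x$ at which $u'\wedge u''\ne0$.

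The numbers $W(x)$ and $h_1'(x)$, computed for $R\circ u$, are real analytic functions of $R$ on the connected manifold $SO(n)$. It suffices to show that none of these finitely many functions vanishes identically. For $h_1'(x)$ this holds because $u'(x)\ne0$. For $W(x)$, permute the coordinates so that $d=u_1'u_3''-u_3'u_1''\ne0$ at $x$. The Wronskians of the four pairs $(u_1'\pm iu_2',u_3'\pm iu_4')$ add up to $4d$. Hence $W(x)\neq0$ after suitable sign changes of $u_2$ and $u_4$. A sign change of $u_5$ restores the orientation if necessary.
\end{proof}

\section{Desingularizing immersions of bordered Riemann surfaces}\label{sec:desing}

Theorem \ref{th:bordered} is invariant under rotations, so it follows from Lemma \ref{lem:good} and the next result.

\begin{proposition}\label{pr:desing}
Let $K\subset M$ be a connected Runge domain and let $u\colon K\to\R^n$ be a conformal minimal immersion of class $\Cscr^r$, $r\ge1$, in good position. Let $\Lscr$ be the vector space of $\Cscr^r$ maps $X\colon K\to\C^2$ which are holomorphic in $\mathring K$ and satisfy $a\cdot X'=0$. Then there are $X\in\Lscr$ of arbitrarily small $\Cscr^r$ norm such that $u+X$ is a conformal minimal embedding. It has the same flux as $u$.
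\end{proposition}

\begin{proof}
By \eqref{eq:linear}, $u+X$ is a conformal minimal immersion with the flux of $u$ for every small $X\in\Lscr$. To make it injective, we first show that for distinct points $x,y\in K$ the linear map
\[
	\delta_{x,y}\colon\Lscr\to\C^2,\qquad \delta_{x,y}X=X(y)-X(x),
\]
is surjective.

Take a wedge of circles (possibly a point) in $\mathring K\setminus\{x,y\}$ onto which $K$ deformation retracts, and join $x$ and $y$ to it by arcs. This gives a finite graph $\Gamma\subset\mathring K\cup\{x,y\}$ with smooth oriented edges, which is a deformation retract of $K$ and has $x,y$ among its vertices. Each component of $K\setminus\Gamma$ meets $bK$, so $\Gamma$ is Runge in $M$. Put $a^\perp=(a_2,-a_1)$ and consider the linear map
\[
	g\longmapsto\Big(\int_e g\,a^\perp\theta\Big)_{e}\in(\C^2)^l,
\]
where $e$ runs over the $l$ edges of $\Gamma$. Since $W\not\equiv0$, the identity principle shows that $a_1$ and $a_2$ are linearly independent on each edge $e$. The continuous functions $g$ supported inside $e$ therefore give all values in $\C^2$ to the integral over $e$. So the map is surjective on the continuous functions on $\Gamma$. By (C), the image of $\Oscr(M)$ is a dense linear subspace of $(\C^2)^l$, hence all of it.

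Now assign a vector in $\C^2$ to each vertex, and choose $g\in\Oscr(M)$ such that the integral over each edge is the difference of the vectors at its ends. Then $g\,a^\perp\theta$ has no periods on $K$. It is of class $\Cscr^{r-1}$ and $a\cdot a^\perp=0$, so its primitives belong to $\Lscr$. One of them takes the assigned values at the vertices. Thus $\delta_{x,y}$ is surjective.

Let $U$ be as in (E). By compactness, there is a finite dimensional subspace $V\subset\Lscr$ such that $\delta_{x,y}|_V$ is surjective for all $(x,y)$ in an open set $\Omega\subset K\times K$ containing the complement of $U$. A pair $(x,y)$ can be identified by $u+X$ only if $h_1(x)=h_1(y)$. Such pairs lie in countably many smooth manifolds $Y_j\subset K\times K$ of dimension at most $3$, namely:
\begin{itemize}
\item $bK\times\mathring K$, $\mathring K\times bK$ and $bK\times bK$;
\item the regular part of the zero set of $h_1(x)-h_1(y)$ in $\mathring K\times\mathring K$;
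\item the pairs of interior critical points of the nonconstant harmonic function $h_1$.
\end{itemize}
The equation $F(y)-F(x)+\delta_{x,y}X=0$ defines a $\Cscr^1$ submanifold of real codimension $4$ in $V\times(Y_j\cap\Omega)$. Its dimension is less than $\dim_\R V$, so its projection to $V$ has measure zero. Hence, for almost every $X\in V$, the map $u+X$ identifies no pair in $\Omega$. If $X$ is also small, then $u+X$ is injective by (E).
\end{proof}

\section{Runge's theorem for conformal minimal immersions}\label{sec:Runge}

Let $q\in\Oscr(M)$, and let $a\in\Oscr(M)^2$ have Wronskian $W=a_1a_2'-a_2a_1'\not\equiv0$. In view of \eqref{eq:linear}, we wish to solve
\begin{equation}\label{eq:ode}
	a\cdot X'=q .
\end{equation}
In terms of $\sigma=a\cdot X$, the equation reads $a'\cdot X=\sigma'-q$. These are two linear algebraic equations for $X$, with determinant $W$. Writing $(\xi_1,\xi_2)^\perp=(\xi_2,-\xi_1)$ as before, we conclude that the meromorphic solutions of \eqref{eq:ode} on any open set are exactly the maps
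\begin{equation}\label{eq:S}
	X=S(\sigma,q):=\frac{\sigma\,(a')^\perp+(q-\sigma')\,a^\perp}{W}
\end{equation}
with $\sigma$ meromorphic, and that $a\cdot S(\sigma,q)=\sigma$. The operator $S$ is linear in the pair $(\sigma,q)$. We shall use two special cases:
\begin{equation}\label{eq:cases}
	S(W^2\phi,0)=W\phi\,(a')^\perp-(2W'\phi+W\phi')\,a^\perp,\qquad
	S(0,q)=\frac qW\,a^\perp .
\end{equation}
The first of these is holomorphic wherever $\phi$ is, and it is small near a compact set whenever $\phi$ is.

\begin{lemma}\label{lem:ode}
Let $a$ and $q$ be as above, and assume that $a$ has no zeros outside a Runge set $K$. Then each holomorphic solution $X_0$ of \eqref{eq:ode} near $K$ can be approximated near $K$ by holomorphic solutions on $M$.
\end{lemma}

\begin{proof}
At a point outside $K$ we have $a_1\ne0$ or $a_2\neq0$, so $(\int q\theta/a_1,0)$ or $(0,\int q\theta/a_2)$ is a local holomorphic solution. As $Z=W^{-1}(0)$ is closed and discrete, we may therefore extend $X_0$ to a holomorphic solution near $K\cup Z$. By (D), there is $\sigma\in\Oscr(M)$ with $\sigma=a\cdot X_0+W^2\phi$, where $\phi$ is holomorphic near $K\cup Z$ and small near $K$. The solution $X=S(\sigma,q)$ is holomorphic on $M\setminus Z$, and it equals $X_0+S(W^2\phi,0)$ near $K\cup Z$. By \eqref{eq:cases}, it has no poles and approximates $X_0$ near $K$.
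\end{proof}

\begin{theorem}\label{th:Runge}
Let $u$ be a conformal minimal immersion in good position on a neighborhood of a Runge domain $K\subset M$. Let $\pgot\colon H_1(M;\Z)\to\R^n$ be a homomorphism which agrees with $\Flux_u$ on $H_1(K;\Z)$. Then $u$ can be approximated near $K$ by conformal minimal immersions $\tilde u\colon M\to\R^n$ in good position such that $\Flux_{\tilde u}=\pgot$ and $a_{\tilde u}$ has no zeros outside $K$.
\end{theorem}

\begin{proof}
We first find a harmonic approximation. By (B), there is a holomorphic $\C^n$-valued $1$-form $\omega$ on $M$ with periods $i\pgot$. Then $w=\Re\int\omega$ is a harmonic map on $M$ with flux $\pgot$. Near $K$ the form $2\partial u-\omega$ has no periods, so $u=w+\Re G$ there, with $G$ holomorphic. Choose $\chi\in\Oscr(M)$ whose zeros, with multiplicities, are exactly the zeros of $W_u$ in $K$. Applying (D) to the components of $G$ and to $\chi^3$, we obtain a harmonic map $v\colon M\to\R^n$ with flux $\pgot$ such that
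\begin{equation}\label{eq:v}
	v=u+\Re(\chi^3\phi)\quad\text{near $K$, with $\phi$ holomorphic and small near $K$.}
\end{equation}

We can also arrange that $a=a_v$ has no zeros outside $K$. Its first component $a_1$ is not identically zero, being close to that of $a_u$ on $K$. Take $\psi\in\Oscr(M)$ with simple zeros at the zeros of $a_1$ in $M\setminus K$, and add $\Re(t\chi^3\psi)$ to the third coordinate of $v$. This leaves $a_1$ unchanged and adds $t\chi^3\psi'/2$ to $a_2$ at these points, where $\chi^3\psi'\ne0$. So all but countably many $t\in\C$ will do, and a small $t$ preserves \eqref{eq:v}.

It remains to make $v$ conformal. Put $q=-v'\cdot v'\in\Oscr(M)$. By \eqref{eq:v}, the maps $(v'-u')/\chi$ and $(v''-u'')/\chi$ are holomorphic and small near $K$. Hence so are $(W_v-W_u)/\chi$ and, since $u'\cdot u'=0$, also $q/\chi$. The function $W_u/\chi$ is holomorphic and has no zeros near $K$. Therefore
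\[
	\frac q{W_v}=\frac{q/\chi}{W_u/\chi+(W_v-W_u)/\chi}
\]
is holomorphic and small near $K$. By \eqref{eq:cases}, $X_0=(q/W_v)\,a^\perp$ is then a holomorphic solution of \eqref{eq:ode} which is small near $K$. Lemma \ref{lem:ode} gives a holomorphic solution $X$ on $M$ which is still small near $K$.

The harmonic map $\tilde u=v+X$ has flux $\pgot$, and $\tilde u'\cdot\tilde u'=0$ by \eqref{eq:linear}. As it approximates $u$ near $K$, it is in good position and $\tilde u'\ne0$ on $K$. Outside $K$ we have $a_{\tilde u}=a\ne0$, so $\tilde u'\ne0$ there as well.
\end{proof}

\section{Approximation by proper conformal minimal embeddings}\label{sec:proper}

We now prove Theorem \ref{th:open}. Enlarging $K$, we may assume that it is a Runge domain. By Lemma \ref{lem:good}, applied on a slightly larger domain, we may also assume that $u$ is in good position; the rotation is applied to $\pgot$ too, and undone at the end. If no $\pgot$ is prescribed, take any extension of $\Flux_u$ from the subgroup $H_1(K;\Z)$ to $H_1(M;\Z)$. It then suffices to approximate on $K$ a map $v_0=(F^0,h^0)\colon M\to\R^n$ given by Theorem \ref{th:Runge}.

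Let $\Fscr$ be the set of harmonic maps $v=(F,h)\colon M\to\R^n$ such that
\[
	v'\cdot v'=0,\qquad \Flux_v=\pgot,\qquad F-F^0\ \text{is holomorphic}.
\]
This set is closed under locally uniform limits. All its members have the same $a$ and $W$ as $v_0$, and $a\ne0$ outside $K$. For $v\in\Fscr$ put
\[
	\sigma_v=a\cdot(F-F^0)\in\Oscr(M).
\]
Clearly
\begin{equation}\label{eq:lower}
	|\sigma_v|\le|a|\,\big(|v|+|F^0|\big),
\end{equation}
so $v$ is large where $\sigma_v$ is. The first of the following two lemmas makes $\sigma_v$ large on curves. The second makes $v$ large on a given set without changing $\sigma_v$.

\begin{lemma}\label{lem:curves}
Let $L$ be a Runge set in the interior of a domain $D$, and assume that $W$ has no zeros on $bD$. Given $c>0$, each $v\in\Fscr$ can be approximated on $L$ by maps $\tilde v\in\Fscr$ with $|\sigma_{\tilde v}|>c$ on $bD$.
\end{lemma}

\begin{proof}
It suffices to find $\phi_N\in\Oscr(M)$ such that $\phi_N\to0$ uniformly near $L$ and $|\phi_N|\to\infty$ uniformly on $bD$. Indeed, $\tilde v=v+S(W^2\phi_N,0)$ belongs to $\Fscr$ by \eqref{eq:linear} and \eqref{eq:cases}, it tends to $v$ on $L$, and $\sigma_{\tilde v}=\sigma_v+W^2\phi_N$.

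Write $bD=\Gamma_1\cup\Gamma_2$, where each $\Gamma_j$ consists of one compact arc in each boundary circle. Removing an arc does not disconnect an open surface, so $L\cup\Gamma_j$ is Runge. By (C), there are $f_1,f_2\in\Oscr(M)$ with $|f_j|<1/2$ on $L$ and $|f_j|>2$ on $\Gamma_j$.

The map $\zeta\mapsto\zeta^N$ of $\mathbb{CP}^1$ is $N$-Lipschitz in the spherical metric, since its differential has norm $N(|\zeta|+|\zeta|^{-1})/(|\zeta|^N+|\zeta|^{-N})\le N$. Hence the image of $[f_1^N:f_2^N]\colon bD\to\mathbb{CP}^1$ consists of a fixed number of curves of total length $O(N)$. For $0<\delta<1$, its $(\delta/N)$-neighborhood has area $O(\delta)$, uniformly in $N$. If we fix $\delta$ small enough, then for every $N$ there is a point $[\alpha_N:\beta_N]$, with $|\alpha_N|^2+|\beta_N|^2=1$, at chordal distance at least $\delta/N$ from this image. This means that $\phi_N=\beta_Nf_1^N-\alpha_Nf_2^N$ satisfies
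\[
	|\phi_N|\ \ge\ \frac\delta N\big(|f_1|^{2N}+|f_2|^{2N}\big)^{1/2}\ \ge\ \frac{\delta\,2^N}N\quad\text{on } bD,
\]
while $|\phi_N|\le2^{1-N}$ on a fixed neighborhood of $L$.
\end{proof}

\begin{lemma}\label{lem:lift}
Let a Runge set $E$ be the union of disjoint compact sets $E_0$ and $E_1$. Given $c>0$, each $v=(F,h)\in\Fscr$ can be approximated on $E_0$ by maps $\tilde v\in\Fscr$ with $\sigma_{\tilde v}=\sigma_v$ on $M$ and $|\tilde v|>c$ on $E_1$.
\end{lemma}

\begin{proof}
Choose a real locally constant function $g_0$ near $E\cup W^{-1}(0)$ such that $g_0=0$ near $E_0$ and $h_1+2g_0>c$ on $E_1$. By (D), there is $g\in\Oscr(M)$ which equals $g_0+W^2\phi$ near $E\cup W^{-1}(0)$, with $\phi$ holomorphic there and small near $E$. On that neighborhood $g'/W=2W'\phi+W\phi'$. Hence $g'/W$ is holomorphic on $M$ and small on $E$. Put
\[
	q=-(2h_1'+g')\,g',\qquad X=S(0,q)=\frac qW\,a^\perp .
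\]
Then $X$ is holomorphic on $M$ and small on $E$, and it satisfies $a\cdot X'=q$ and $a\cdot X=0$.

Define $\tilde v$ by replacing $h_1$ by $h_1+2\Re g$ and $F$ by $F+X$. The first change adds $-q$ to $v'\cdot v'$, the second adds $q$, and neither affects the flux. So $\tilde v\in\Fscr$, and $\sigma_{\tilde v}=\sigma_v+a\cdot X=\sigma_v$. The remaining properties hold because $g-g_0$ and $X$ are small on $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:open}]
Exhaust $M$ by connected Runge domains $M_0\Subset M_1\Subset\cdots$ such that $K\subset\mathring M_0$ and $W$ has no zeros on any $bM_k$. Fix a continuous function $\rho\colon M\to\R$ which is negative on $M_1$ and tends to $+\infty$ at infinity.

Let $\Fscr_*\subset\Fscr$ consist of the immersions in good position; it contains $v_0$. Since $a\ne0$ outside $K$, a map $v\in\Fscr$ lies in $\Fscr_*$ as soon as $v'\neq0$ on $K$ and $h_1$ is nonconstant. Thus $\Fscr_*$ is open in $\Fscr$ with respect to the supremum norm on $M_0$. Moreover:
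\begin{itemize}
\item[$(*)$] each $v\in\Fscr_*$ can be approximated on $M_k$ by maps in $\Fscr_*$ which embed $M_k$.
\end{itemize}
To see this, take $X$ from Proposition \ref{pr:desing} on $M_{k+1}$, approximate it near $M_k$ by a holomorphic solution of $a\cdot X'=0$ on $M$ using Lemma \ref{lem:ode}, and apply (E).

We construct maps $v_k\in\Fscr_*$ and numbers $c_k$, $k\ge1$, such that:
\begin{itemize}
\item[(a$_k$)] $c_k>|a|\,(|\rho|+|F^0|)$ on $M_{k+1}$;
\item[(b$_k$)] $|\sigma_{v_k}|<c_k$ on $M_{k-1}$ and $|\sigma_{v_k}|>c_k$ on $bM_k$;
\item[(c$_k$)] $|v_k|>\rho$ on $M_k$;
\item[(d$_k$)] $v_k$ embeds $M_k$.
\end{itemize}
In addition, $v_1$ will be as close as we wish to $v_0$ on $M_0$, and $v_{k+1}$ as close as we wish to $v_k$ on $M_{k-1}$. Note that (b$_k$) and (c$_k$) persist under changes of the map which are uniformly small on $M_k$.

To start, choose $c_1$ satisfying (a$_1$). Apply Lemma \ref{lem:curves} to $v_0$ with $L=M_0$, $D=M_1$ and $c=c_1$, and then $(*)$ on $M_1$. This gives $v_1$, since $\sigma_{v_0}=0$ and $\rho<0$ on $M_1$.

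Given $v_k$ and $c_k$, choose $c_{k+1}>\max_{M_k}|\sigma_{v_k}|$ satisfying (a$_{k+1}$). Lemma \ref{lem:curves}, with $L=M_k$ and $D=M_{k+1}$, gives $v\in\Fscr_*$ which is close to $v_k$ on $M_k$ and satisfies (b$_k$), (c$_k$) and (b$_{k+1}$). The compact set
\[
	E=\{x\in M_{k+1}:|\sigma_v(x)|\le c_k\}
\]
is holomorphically convex because $M_{k+1}$ is. By (b$_k$), it contains $M_{k-1}$ and misses $bM_k$. So it is the disjoint union of the compact sets $E_0=E\cap M_k\supset M_{k-1}$ and $E_1=E\setminus M_k$. Lemma \ref{lem:lift} gives $\tilde v\in\Fscr_*$, close to $v$ on $E_0$, with $\sigma_{\tilde v}=\sigma_v$ and $|\tilde v|>\rho$ on $E_1$. On $E_0$ we have $|\tilde v|>\rho$ by (c$_k$). On $M_{k+1}\setminus E$ we have $|\sigma_{\tilde v}|>c_k$, and hence $|\tilde v|>\rho$ by \eqref{eq:lower} and (a$_k$). Thus $\tilde v$ satisfies (b$_{k+1}$) and (c$_{k+1}$). Applying $(*)$ to $\tilde v$ on $M_{k+1}$ gives $v_{k+1}$ and closes the induction.

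Finally, we specify the accuracy. Given $\epsilon_0>0$, take $|v_1-v_0|<\epsilon_0$ on $M_0$. Once $v_k$ is known, choose $0<\epsilon_k<\epsilon_{k-1}/2$ and take $|v_{k+1}-v_k|<\epsilon_k$ on $M_{k-1}$. For $k\ge2$, let $\epsilon_k$ be so small that every harmonic map within $2\epsilon_k$ of $v_k$ on $M_{k-1}$ embeds $M_{k-2}$. This is possible by (d$_k$), (E) and the Cauchy estimates.

The maps $v_k$ converge locally uniformly to some $\tilde u\in\Fscr$, with $|\tilde u-v_0|<2\epsilon_0$ on $M_0$ and $|\tilde u-v_k|<2\epsilon_k$ on $M_{k-1}$ for all $k\geq1$. Hence $\tilde u$ is an injective conformal minimal immersion with flux $\pgot$. By (c$_k$) we have $|\tilde u|\ge\rho$ on $M$. So $\tilde u$ is proper, and therefore an embedding.
\end{proof}

\begin{remark}
As in \cite{AFL}, the embeddings in Theorem \ref{th:open} can be taken \emph{nondegenerate}, meaning that the components of $\tilde u'$ are linearly independent. This is an open condition, so it suffices to add to $K$ a disjoint coordinate disc carrying a nondegenerate conformal minimal immersion. An example is $\Re\int(1-g\cdot g,\,i(1+g\cdot g),\,2g)\,dz$ with $g=(z,z^2,\dots,z^{n-2})$. Note also that, by (E) and Theorem \ref{th:open}, the injective maps form a dense $G_\delta$ set in the space of conformal minimal immersions $M\to\R^n$.
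\end{remark}

\end{document}
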